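# A short proof of the identifiability of total effects from summary causal graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Assaad, Devijver, Gaussier, Gössler and Meynaoui gave conditions on the summary causal graph of a multivariate time series under which the total effect of $X_{t-\gamma}$ on $Y_t$ is identifiable. We give a short, self-contained proof of their theorem, with both of their adjustment sets. We show that, once the adjustment variables are fixed, the treatment and the response to it are computed from disjoint sets of noise terms. A shared noise term would give one directed path to the treatment and another to the response. At lag zero these two paths together violate the conditions, and at a positive lag their last edges already give a contradiction. The proof uses neither d-separation nor the backdoor theorem.

## 1 Introduction

When an experiment is out of reach, the effect of an intervention has to be recovered from observations and from qualitative knowledge of the system. Before estimating it, one must know that it is identifiable, that is, expressible in terms of the observational distribution.

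For a known causal graph without time structure, the backdoor criterion is the usual tool (Pearl, 1995, 2000). Partially known graphs are treated by Perković (2020), where some orientations are missing, and by Anand et al. (2023), where variables are merged into clusters.

For time series, one often knows only the summary causal graph (SCG), which records which series acts on which and forgets the lags. Eichler and Didelez (2007) dealt with systems without instantaneous effects, and Assaad et al. (2023) with SCGs whose only cycles are self-loops. The main result of Assaad et al. (2024), their Theorem 2, allows both instantaneous effects and longer cycles. Yvernes et al. (2025a,b) later characterized the existence of a common adjustment set and of a common backdoor set, for multiple interventions. Belciug et al. (2025) rewrote the conditions using strongly connected components and obtained further adjustment sets.

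Our contribution is a simpler proof of the theorem of Assaad et al. (2024). The obstacle is that a variable can be a parent of $X_{t-\gamma}$ in one underlying graph and a mediator in another, so one cannot just adjust for all possible parents. The original proof deals with this by matching backdoor paths of the underlying graphs with those of the SCG. We show that no matching is needed: at a positive lag, it is enough to look at two edges.

Section 2 fixes the terminology and Section 3 states the problem. Section 4 gives the theorem and the two lemmas behind it, Section 5 compares the argument with earlier ones, and Section 6 concludes. The proofs are written in full in the Supplementary Material at the end.

## 2 Preliminaries

**Graph notions.** The vertices of a path are distinct. Paths with a single vertex are allowed, so $X$ belongs to its set of ancestors $Anc(X,\mathcal G)$ and to its set of descendants $Desc(X,\mathcal G)$. A *cycle* consists of a directed path and an edge from its last vertex to its first; self-loops are cycles. We write $Cycles(X,\mathcal G)$ for the cycles through $X$, and $Cycles^>(X,\mathcal G)$ for those among them with at least two vertices. The cycle $X\to Y\to X$ is written $X\rightleftarrows Y$, and $\mathcal G\setminus\{Y\}$ is $\mathcal G$ with $Y$ deleted.

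A path $\langle V^1,\dots,V^n\rangle$ is a *backdoor path* if $V^2\to V^1$ is an edge. It is *$\sigma$-active* (given the empty set) if each inner vertex has an edge pointing to at least one of its two neighbours on the path.

**Causal graphs in time series.** Let $\mathcal V$ be a finite set of time series generated by a dynamic structural causal model

$$V_r=f_{V_r}\big(Par(V_r),\,\varepsilon_{V_r}\big),\qquad V\in\mathcal V,\ r\in\mathbb Z,$$

where $Par(V_r)$ is the set of direct causes of $V_r$ and $\varepsilon_{V_r}$ is a noise term. The distribution $P$ is positive. We write formulas for discrete variables; otherwise sums become integrals.

**Definition 1 (FTCG and SCG).** The *full-time causal graph* (FTCG) $\mathcal G^f$ has an edge into each $V_r$ from each element of $Par(V_r)$. It is acyclic, and each edge $W_{r-\ell}\to V_r$ has a lag $0\le\ell\le\gamma_{\max}$. Its *summary causal graph* $\mathcal G^s$ has vertex set $\mathcal V$, and has the edge $W\to V$ exactly when $\mathcal G^f$ has some edge $W_{r-\ell}\to V_r$. Any FTCG whose summary is $\mathcal G^s$ is a *candidate* for $\mathcal G^s$.

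**Assumption 1 (Causal sufficiency).** Nothing unobserved confounds the variables: the noises are mutually independent and, for each $r$, the noises at times $\ge r$ are jointly independent of the variables at times $<r$.

The second clause follows from the first if the process has a starting time. On $\mathbb Z$, it is the usual requirement that the process does not anticipate its noise.

**Assumption 2 (Consistency throughout time).** The causal mechanisms do not depend on time. In particular, shifting an edge of the FTCG in time gives an edge of the FTCG.

Candidates are always taken to satisfy Assumption 2.

## 3 Problem setup

Fix two distinct series $X,Y$ and a lag $\gamma\ge0$, and write

$$\tau=t-\gamma .$$

The intervention $do(x_\tau)$ replaces the equation of $X_\tau$ by the constant $x_\tau$ and recomputes the descendants of $X_\tau$ with the same noises. The resulting law $P(y_t\mid do(x_\tau))$ of $Y_t$ is the *total effect*.

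**Definition 2 (Identifiability).** The total effect is *identifiable* in $\mathcal G^s$ if one do-free formula gives it in every model whose FTCG is a candidate for $\mathcal G^s$. A set $\mathcal Z$ is a *valid adjustment set* if this formula can be taken to be

$$P(y_t\mid do(x_\tau))=\sum_{\mathbf z}P(y_t\mid x_\tau,\mathbf z)\,P(\mathbf z).\tag{1}$$

**Remarks.**

1. We prove the theorem in the corrected form given in the arXiv version of Assaad et al. (2024). The proceedings version misstates Condition 2(c).
2. If cycles are allowed to repeat vertices, the hypothesis of the theorem can only become more restrictive, so that reading is covered too.

## 4 Identifiability in SCG

### 4.1 Main result

**Theorem 1** (Assaad et al., 2024, Theorem 2). *Let $\mathcal G^s$ be an SCG, let Assumptions 1 and 2 hold, and consider the following two conditions.*

1. *$\gamma\ne0$ and $Cycles^>(X,\mathcal G^s\setminus\{Y\})\neq\emptyset$.*
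2. *Some $\sigma$-active backdoor path $\langle V^1=X,\dots,V^n=Y\rangle$ of $\mathcal G^s$ has all its inner vertices in $Desc(X,\mathcal G^s)$ and satisfies one of:*
   - *(a) $n>2$;*
   - *(b) $n=2$ and $\gamma\neq1$;*
   - *(c) $n=2$, $\gamma=1$ and $Cycles(Y,\mathcal G^s)\setminus\{X\rightleftarrows Y\}\neq\emptyset$.*

*If $X\notin Anc(Y,\mathcal G^s)$, then $P(y_t\mid do(x_{t-\gamma}))=P(y_t)$. If $X\in Anc(Y,\mathcal G^s)$ and both conditions fail, then the set $\mathcal A_\gamma$ below is a valid adjustment set. In either case the total effect is identifiable.*

Define

$$\mathcal F=\{V_r: r>\tau\}\cup\{V_\tau: V\in Desc(X,\mathcal G^s)\},\qquad
\mathcal A_\gamma=\{V_r\notin\mathcal F: r\ge\tau-\gamma_{\max}\}.$$

Neither set depends on the candidate. The finite set $\mathcal A_\gamma$ is the adjustment set of Assaad et al. (2024): it contains all series at times $\tau-\gamma_{\max},\dots,\tau-1$, and the non-descendants of $X$ at time $\tau$. The set $\mathcal F$ is an enlargement of the cone of descendants of Yvernes et al. (2025b).

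**Property 1.** *In any candidate FTCG, a vertex of $\mathcal F$ has its children in $\mathcal F$ and its parents in $\mathcal F\cup\mathcal A_\gamma$.*

In a given candidate, let

- $\mathcal S$ be the set of vertices of $\mathcal F$ with a directed path to $X_\tau$;
- $\mathcal T$ be the set of vertices of $\mathcal F$ with a directed path to $Y_t$ that avoids $X_\tau$.

Once the variables outside $\mathcal F$ are fixed, the noises of $\mathcal S$ determine the treatment, and the noises of $\mathcal T$ determine the response to it. The first lemma is the only place where the two conditions are used.

**Lemma 1.** *If Conditions 1 and 2 both fail, then $\mathcal S\cap\mathcal T=\emptyset$ in every candidate FTCG.*

The second lemma is the standard passage from independent noises to conditional ignorability, and from there to adjustment (Rosenbaum and Rubin, 1983; Pearl, 2000). We prove it in order to be self-contained.

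**Lemma 2.** *Let $X\in Anc(Y,\mathcal G^s)$, and consider a model whose FTCG is a candidate with $\mathcal S\cap\mathcal T=\emptyset$. Let $\mathcal Z$ be a finite set, disjoint from $\mathcal F$, such that all parents of vertices of $\mathcal S\cup\mathcal T$ lie in $\mathcal F\cup\mathcal Z$. Then (1) holds.*

### 4.2 Adjustment set

Assaad et al. (2024, Proposition 2) also give the smaller set

$$\mathcal A'_\gamma=\{V_r\in\mathcal A_\gamma: V\in Anc(X,\mathcal G^s)\cup Anc(Y,\mathcal G^s)\},$$

and the same two lemmas cover it.

Lemma 1 also yields the purely graphical form of their conclusion, which our proof of Theorem 1 does not need. Recall that a path in an FTCG is *active* given $\mathcal Z$ if none of its non-colliders is in $\mathcal Z$ and each of its colliders has a descendant in $\mathcal Z$. The *backdoor criterion* asks that $\mathcal Z$ contain no descendant of $X_\tau$ and leave no backdoor path from $X_\tau$ to $Y_t$ active.

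**Proposition 1.** *Suppose that $X\in Anc(Y,\mathcal G^s)$ and that Conditions 1 and 2 both fail. Then every $\mathcal Z$ with $\mathcal A'_\gamma\subseteq\mathcal Z\subseteq\mathcal A_\gamma$ is a valid adjustment set, and satisfies the backdoor criterion in every candidate FTCG.*

### 4.3 An example

**Example 1.** Let $\mathcal G^s$ be $X\rightleftarrows Y$ with a self-loop on $X$, and let $\gamma=\gamma_{\max}=1$. Both conditions fail, and $\mathcal A_1=\{X_{t-2},Y_{t-2}\}$. Here are two candidates.

| Edges, for all $r$ | $\mathcal S$ | $\mathcal T$ |
|---|---|---|
| $X_{r-1}\to X_r,\ \ X_{r-1}\to Y_r,\ \ Y_r\to X_r$ | $\{X_{t-1},Y_{t-1}\}$ | $\{Y_t\}$ |
| $X_{r-1}\to X_r,\ \ Y_{r-1}\to X_r,\ \ X_r\to Y_r$ | $\{X_{t-1}\}$ | $\{Y_{t-1},X_t,Y_t\}$ |

The vertex $Y_{t-1}$ is an unadjusted parent of the treatment in the first candidate and a mediator in the second. It causes no bias because it is never in $\mathcal S$ and $\mathcal T$ at once. Adding the edges $Y_{r-1}\to Y_r$ to the first candidate would put it in both, and Condition 2(c) would then hold.

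## 5 Discussion on earlier proofs

**The original proof.** Assaad et al. (2024) introduce ambiguous vertices, ambiguous paths, and a compatibility relation between paths of an FTCG and paths of the SCG. They establish two properties of these notions, split the theorem into three lemmas, and conclude by the backdoor theorem. The set $\mathcal A'_\gamma$ requires a further case analysis on the length of a path. None of this is used here. We keep their adjustment sets, and their observation that, for $X\rightleftarrows Y$, an instantaneous edge must have the same orientation at times $t-1$ and $t$.

**Later work.** The closest ideas are those of Yvernes et al. (2025a,b). Theorem 1 in each of these papers uses a set closed under descendants to reduce the problem to collider-free backdoor paths inside that set. Property 1 and the second half of the proof of Proposition 1 are versions of this reduction. The reduction rests on the adjustment or backdoor criterion, and it leaves a condition on all candidate FTCGs. To obtain our Theorem 1 from it, one must still derive that condition from the SCG under consistency throughout time. Lemma 1 takes this step directly.

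Belciug et al. (2025) restate the hypothesis as three conditions on strongly connected components and cycles, and give an adjustment criterion with separate clauses for each. The configuration $X\rightleftarrows Y$, $\gamma=1$ reached in the proof of Lemma 1 is their Condition C. Our argument needs no prior reformulation of the hypothesis.

These comparisons refer to the arguments as laid out in the main texts of the three papers. Those papers also obtain results that we do not reprove, on necessity, multiple interventions and efficiency. What we claim as new is the two-edge proof of Lemma 1 and the resulting direct derivation of the theorem.

## 6 Conclusion

The conditions of Assaad et al. (2024) ensure that, after adjustment, no noise term feeds both the treatment and the response to it. This fact gives identifiability, both adjustment sets, and the backdoor criterion in every candidate. The proof also shows where consistency throughout time matters: it is used once, for a single edge, and only when $\gamma=1$ and $X\rightleftarrows Y$.

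## References

- T. V. Anand, A. H. Ribeiro, J. Tian and E. Bareinboim (2023). Causal effect identification in cluster DAGs. *AAAI*.
- C. K. Assaad, I. Ez-zejjari and L. Zan (2023). Root cause identification for collective anomalies in time series given an acyclic summary causal graph with loops. *AISTATS*.
- C. K. Assaad, E. Devijver, E. Gaussier, G. Gössler and A. Meynaoui (2024). Identifiability of total effects from abstractions of time series causal graphs. *UAI*, PMLR 244:173–185. Corrected version: arXiv:2310.14691.
- I. Belciug, S. Ferreira and C. K. Assaad (2025). On efficient adjustment for micro causal effects in summary causal graphs. arXiv:2512.18315.
- M. Eichler and V. Didelez (2007). Causal reasoning in graphical time series models. *UAI*.
- J. Pearl (1995). Causal diagrams for empirical research. *Biometrika* 82(4):669–710.
- J. Pearl (2000). *Causality: Models, Reasoning, and Inference*. Cambridge University Press.
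- E. Perković (2020). Identifying causal effects in maximally oriented partially directed acyclic graphs. *UAI*.
- P. R. Rosenbaum and D. B. Rubin (1983). The central role of the propensity score in observational studies for causal effects. *Biometrika* 70(1):41–55.
- C. Yvernes, E. Devijver and E. Gaussier (2025a). Complete characterization for adjustment in summary causal graphs of time series. *UAI*, PMLR 286:4844–4871. arXiv:2506.14534.
- C. Yvernes, C. K. Assaad, E. Devijver and E. Gaussier (2025b). Identifiability by common backdoor in summary causal graphs of time series. arXiv:2506.14862.

## A Supplementary Material

### A.1 Proofs of Section 4.1

**Proof of Property 1.** A child of a vertex of $\mathcal F$ is either later than $\tau$, or is at time $\tau$ in a series descending from $X$. So it is in $\mathcal F$. A parent of a vertex of $\mathcal F$ is at a time $\ge\tau-\gamma_{\max}$, so it is in $\mathcal F\cup\mathcal A_\gamma$. ∎

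**Proof of Lemma 1.** Suppose that some vertex of $\mathcal F$ has a directed path $p$ to $X_\tau$ and a directed path $q$ to $Y_t$ avoiding $X_\tau$. Both paths stay in $\mathcal F$ by Property 1. Restarting them at the last vertex of $q$ that lies on $p$, we may assume that they share only their first vertex.

That vertex is not $X_\tau$, so $p$ has at least one edge. Since $p$ stays in $\mathcal F$ and ends at time $\tau$, it lies entirely at time $\tau$. The first vertex is therefore some $U_\tau$ with $U\in Desc(X,\mathcal G^s)$, and every series visited by $p$ or $q$ is in $Desc(X,\mathcal G^s)$.

*Case $\gamma=0$.* Here $q$ also lies at time $\tau$, so distinct vertices of the two paths belong to distinct series. Erasing the time index gives a $\sigma$-active backdoor path $X\leftarrow\cdots\leftarrow U\to\cdots\to Y$ inside $Desc(X,\mathcal G^s)$, where possibly $U=Y$. Then Condition 2(a) or 2(b) holds, a contradiction.

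*Case $\gamma\ge1$.* Now $q$ also has at least one edge. Let

$$W_\tau\to X_\tau\qquad\text{and}\qquad V_r\to Y_t$$

be the last edges of $p$ and $q$.

Since $W\ne X$ is a descendant of $X$, the edge $W\to X$ closes a cycle through $X$ with at least two vertices. Condition 1 fails, so this cycle contains $Y$. Following the cycle backwards from $X$, through $W$, until $Y$ gives a $\sigma$-active backdoor path inside $Desc(X,\mathcal G^s)$. The failure of 2(a), 2(b) and 2(c) now gives, in turn,

$$W=Y,\qquad \gamma=1,\qquad Cycles(Y,\mathcal G^s)\subseteq\{X\rightleftarrows Y\}.$$

The series $V$ is a descendant of $X$, hence of $W=Y$. So the edge $V\to Y$ closes a cycle through $Y$ (a self-loop if $V=Y$), which forces $V=X$. As $t-1\le r\le t$ and $q$ avoids $X_{t-1}$, we get $r=t$.

The two edges are thus $Y_{t-1}\to X_{t-1}$ and $X_t\to Y_t$. By Assumption 2, the first gives $Y_t\to X_t$, which contradicts acyclicity. ∎

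**Proof of Lemma 2.** The sets $\mathcal S$ and $\mathcal T$ lie between times $\tau$ and $t$, so they are finite. We have $X_\tau\in\mathcal S$, and $Y_t\in\mathcal T$ because $Y\in Desc(X,\mathcal G^s)$. The parents of vertices of $\mathcal S$ lie in $\mathcal S\cup\mathcal Z$, and those of vertices of $\mathcal T$ lie in $\mathcal T\cup\mathcal Z\cup\{X_\tau\}$. Substituting the structural equations in topological order therefore gives functions $g$ and $h$ with

$$X_\tau=g(\mathcal Z,\varepsilon_{\mathcal S}),\qquad Y_t=h(X_\tau,\mathcal Z,\varepsilon_{\mathcal T}).$$

The function $h$ uses only the equations of $\mathcal T$, which does not contain $X_\tau$. By Property 1, $\mathcal Z$ contains no descendant of $X_\tau$. Hence the response under $do(x_\tau)$ is $h(x_\tau,\mathcal Z,\varepsilon_{\mathcal T})$.

Again by Property 1, $\mathcal Z$ is a function of variables earlier than $\tau$ and of the noises of vertices at time $\tau$ outside $\mathcal F$. Since $\mathcal S$ and $\mathcal T$ are disjoint subsets of $\mathcal F$, Assumption 1 makes $\varepsilon_{\mathcal T}$ independent of $(\mathcal Z,\varepsilon_{\mathcal S})$, and hence of $(\mathcal Z,X_\tau)$. Therefore

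$$P(y_t\mid do(x_\tau))=\sum_{\mathbf z}P\big(h(x_\tau,\mathbf z,\varepsilon_{\mathcal T})=y_t\big)\,P(\mathbf z)=\sum_{\mathbf z}P(y_t\mid x_\tau,\mathbf z)\,P(\mathbf z),$$

where positivity ensures that the conditional probabilities are defined. ∎

**Proof of Theorem 1.** If $X\notin Anc(Y,\mathcal G^s)$, then $Y_t$ is not a descendant of $X_\tau$ in any candidate, so the intervention leaves it unchanged. Otherwise, Lemma 1 and Property 1 allow us to apply Lemma 2 in every candidate with the same set $\mathcal Z=\mathcal A_\gamma$. ∎

### A.2 Proof of Section 4.2

**Proof of Proposition 1.** Fix a candidate. A parent of a vertex of $\mathcal S\cup\mathcal T$ is an ancestor of $X_\tau$ or of $Y_t$, so by Property 1 it lies in $\mathcal F\cup\mathcal A'_\gamma$. Lemmas 1 and 2 then show that $\mathcal Z$ is valid.

For the backdoor criterion, $\mathcal Z$ is disjoint from $\mathcal F$, so it contains neither $Y_t$ nor any descendant of $X_\tau$. Suppose that a backdoor path $\pi$ from $X_\tau$ to $Y_t$ is active given $\mathcal Z$. Let $X_\tau\leftarrow\cdots\leftarrow U_r$ be its longest initial segment directed towards $X_\tau$. This segment contains no collider of $\pi$, so it avoids $\mathcal Z$. Since parents of vertices of $\mathcal S$ lie in $\mathcal S\cup\mathcal Z$, we get $U_r\in\mathcal S$.

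A collider in $\mathcal F$ would have no descendant in $\mathcal Z$, so $\pi$ has no such collider. As $\mathcal F$ is closed under taking children, the rest of $\pi$ is a directed path from $U_r$ to $Y_t$, possibly a single vertex. It avoids $X_\tau$, so $U_r\in\mathcal T$, contradicting Lemma 1. ∎
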